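\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\nat{\mathbb N}
\newcommand\zz{\mathbb Z}
\newcommand\qq{\mathbb Q}
\newcommand\rr{\mathbb R}
\newcommand\pp{\mathbb P}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\mc\mathcal
\newcommand\mf\mathfrak
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\car}{\mathsf{char}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\trdeg}{\mathsf{trdeg}}
\DeclareMathOperator{\trop}{\mathsf{trop}}
\DeclareMathOperator{\vol}{\mathsf{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem*{thm*}{Theorem}
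\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Ruled residue theorems in higher dimension]{Ruled residue theorems in higher dimension with an optimal bound for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $F/K$ be a function field in $d$ variables. We show that a valuation on $K$ of residue characteristic zero has only finitely many extensions to $F$ whose residue field extension has transcendence degree $d$ and is not ruled, and that their number is bounded independently of the valuation. Nothing is assumed about the value group. In positive residue characteristic, we prove the same up to a purely inseparable extension of the residue fields. For a torsor under an abelian variety of dimension $g$, we obtain in residue characteristic zero the optimal bound $2^g$, and for a Severi--Brauer variety the bound $1$. For general valuations, such results have been known for conics and for elliptic and hyperelliptic curves.
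\end{abstract}

\maketitle

\medskip

\noindent
\textit{Classification (MSC 2020):} 12F20, 12J20, 14G22, 14K15, 20H15

\section{Introduction}

In 1956, S.~Abhyankar \cite{Abh56} showed that a divisorial valuation whose center on a variety is a regular point of codimension at least two has a ruled residue field. Here, a field extension $E/k$ is called \textit{ruled} if $E=E_0(t)$ for an intermediate field $E_0$ and an element $t$ that is transcendental over $E_0$. M.~Nagata \cite{Nag67} proved a counterpart for the extensions of a valuation with value group $\zz^n$ to a rational function field, and J.~Ohm \cite[Theorem 3.3]{Ohm83} removed the hypothesis on the value group. The result is the \textit{ruled residue theorem}: for any valuation on $K(X)$, the residue field is either algebraic or ruled over the residue field of $K$.

For other function fields $F/K$ there are exceptions, and the problem is to decide whether a given valuation $v$ on $K$ has only finitely many exceptional extensions, and if so, how many. When $F/K$ is a function field in one variable and $v$ is discrete, finiteness was observed in \cite[Corollary 3.9]{BGVG14}. If moreover the residue field is perfect and $K$ is relatively algebraically closed in $F$, then there are at most $g+1$ exceptions, where $g$ is the genus \cite[Theorem 5.3]{BG24}. Both results rest on regular models, which are not available over general valuation rings. For arbitrary value groups, the problem has therefore been approached by explicit computation, one class of curves at a time. There is at most one exception for conics in residue characteristic different from $2$ \cite{BGu21}, and for elliptic curves in residue characteristic different from $2$ and $3$ \cite{BGM24}. Certain curves of prime degree are studied in \cite{Dut23}. Finiteness for hyperelliptic curves was obtained in \cite{GM25}, when the residue characteristic is zero or exceeds the degree.

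In this article we consider the problem for all valuations and for function fields in any number of variables. We solve it in residue characteristic zero, and we solve it up to purely inseparable extensions in general. Our main results can be summarized as follows:

\begin{thm*}[Theorem \ref{uniform} \& Theorem \ref{sharp}]
Let $F/K$ be a finitely generated field extension. There exists $N\in\nat$ such that
$$|\Omega^{\ast\ast}_v(F)|\,\leq\, N$$
for every valuation $v$ on $K$. In particular, $|\Omega^{\ast}_v(F)|\leq N$ for every valuation $v$ on $K$ of residue characteristic zero.

If $F$ is the function field of a torsor under a semi-abelian variety over $K$ whose abelian quotient has dimension $g$, then
$$|\Omega^{\ast}_v(F)|\,\leq\, 2^g$$
for every valuation $v$ on $K$ of residue characteristic zero.
\end{thm*}

The notation is the following. We write $\mc O_w$ and $\kappa_w$ for the valuation ring and the residue field of a valuation $w$, and we identify valuations that have the same valuation ring. We denote by $\Omega_v(F)$ the set of extensions $w$ of $v$ to $F$ with $\trdeg(\kappa_w/\kappa_v)=\trdeg(F/K)$. We call a finitely generated extension $E/k$ \textit{perfectly ruled} if some finite purely inseparable extension of $E$ is ruled over $k$. In characteristic zero, this just means that $E/k$ is ruled. Then
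$$\Omega^{\ast\ast}_v(F)\subseteq \Omega^\ast_v(F)\subseteq\Omega_v(F)$$
are the sets of those $w$ for which $\kappa_w/\kappa_v$ is not perfectly ruled, respectively not ruled. The condition on the transcendence degree cannot be dropped: the function field of any plane curve over $\kappa_v$ is the residue field of an extension of $v$ to $K(X,Y)$.

The bound $2^g$ is attained for every $g$. In Example \ref{optimal} we show this for the product of the genus one curves
$$Y_i^2=b_i(X_i^2-a_i)(X_i^2-a_i\pi^2),\qquad 1\leq i\leq g,$$
over $\qq(a_1,b_1,\ldots,a_g,b_g)(\!(\pi)\!)$. The bound also holds for quotients by finite groups, such as Kummer varieties. The case $g=0$ includes all Severi--Brauer varieties, and so it extends the theorem of \cite{BGu21} on conics to every dimension, in residue characteristic zero.

For a single discrete valuation of residue characteristic zero, the finiteness of $\Omega_v^\ast(F)$ follows from Abhyankar's theorem and resolution of singularities. Our proof of the first part of the theorem uses no resolution. We follow A.~J.~de Jong \cite{dJ97} in fibering successively by semistable curves with a Galois action, for which we use M.~Temkin's stable modification theorem \cite{Tem10}. This requires finite extensions of $F$, and the difficulty is that ruledness does not descend along finite extensions. We therefore show that, apart from boundedly many valuations, the ruling of the residue field can be chosen so that the decomposition group preserves it and fixes its section at infinity. Such rulings do descend, by a lemma of T.~Miyata \cite{Miy71}. As a by-product, we obtain in Corollary \ref{exceptional} a version of Abhyankar's theorem for singular varieties in any characteristic.

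For the second part, we use the method of bounding exceptional valuations by counting orbits of isolated fixed points of the Galois action. For the dual graph of the reduction of a curve, this method was introduced in \cite{BG24} and extended in \cite{GMF25}, where such points are called singular rigidities. In our situation the graph is replaced by a real torus. The count is then provided by a theorem of G.~Perelman on extremal points, see \cite[Section 1]{Leb15}, whose proof goes back to L.~Danzer and B.~Gr\"unbaum \cite{DG62}.

\section{Symmetries of ruled fields and of real tori}

Later on, the residue field that we wish to understand will appear as the fixed field of a decomposition group acting on a larger and simpler residue field. In this section we collect the two facts on group actions that we need. The first gives a condition under which a fixed field of a ruled field is again ruled. The second will bound the number of valuations for which this condition fails, in the case of a semi-abelian variety. Both facts are known, and we include the short proofs in the form in which we use them.

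\bigskip

The following is \cite[Lemma]{Miy71}.

\begin{lem}\label{miyata}
Let $E$ be a field and $t$ transcendental over $E$. Let $H$ be a group that acts on the field $E(t)$ with finite orbits and preserves $E[t]$. Then there is a nonconstant $f\in E[t]$ such that $E[t]^H=E^H[f]$ and $E(t)^H=E^H(f)$.
\end{lem}
\begin{proof}
An automorphism of $E[t]$ preserves $E$ and the degree. The product over the orbit of $t$ is a nonconstant invariant polynomial. Let $f$ be one of least degree. If we divide an invariant polynomial by $f$, then the quotient and the remainder are invariant, since they are unique. Hence the remainder lies in $E^H$, and $E[t]^H=E^H[f]$ follows by induction on the degree. Every element of $E(t)$ can be written with an invariant denominator, since orbits are finite. Thus $E(t)^H=E^H(f)$.
\end{proof}

We write $E^{\perf}$ for the perfect closure of a field $E$. Let $P$ be a perfect field, let $D$ be a group acting on $P$ with finite orbits, and let $R\subseteq P$ be a subset. A \textit{$D$-ruling of $P$ over $R$} is a $D$-stable subring $E[t]\subseteq P$, where $E$ is a perfect subfield that contains $R$, the element $t$ is transcendental over $E$, and $P=E(t)^{\perf}$.

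\begin{ex}
Let $D$ be the group of order two that acts on $\mathbb C(t)$ by complex conjugation and $t\mapsto -1/t$. It does not preserve $\mathbb C[t]$, and its fixed field is the function field of the conic $X^2+Y^2=-1$, which is not ruled over $\rr$. This happens at a node of a semistable curve whose branches are interchanged, and it is the case that requires attention in Lemma \ref{closedcenter}.
\end{ex}

\begin{cor}\label{descent}
Let $H$ be a normal subgroup of $D$ with $R\subseteq P^H$. If $P$ has a $D$-ruling over $R$, then $P^H$ has a $D/H$-ruling over $R$.
\end{cor}
\begin{proof}
Let $E[t]$ be a $D$-ruling over $R$. The ring $E[t]^H=E^H[f]$ of Lemma \ref{miyata} is $D$-stable, since $H$ is normal. The field $E^H$ is perfect and contains $R$, and $P^H=(E(t)^H)^{\perf}=E^H(f)^{\perf}$.
\end{proof}

Now let a group $\Delta$ act on $\rr^n$ by affine maps. We call a point of $\rr^n$ \textit{rigid} if it is the only fixed point of its stabilizer. The following is the flat case of Perelman's theorem, with the argument of Danzer and Gr\"unbaum.

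\begin{prop}\label{rigid}
Suppose that $\Delta$ has a normal subgroup $\Lambda$ of finite index that acts faithfully as a discrete group of translations of rank $\tau$. Then there are at most $2^\tau$ orbits of rigid points.
\end{prop}
\begin{proof}
The linear parts of the elements of $\Delta$ form a finite group, so we may choose a $\Delta$-invariant euclidean metric. The finite group $\Delta/\Lambda$ has a fixed point in $\rr^n/\rr\Lambda$. Its preimage is a $\Delta$-stable affine subspace $V$ of dimension $\tau$. The orthogonal projection to $V$ is equivariant, so all rigid points lie in $V$. This settles the case $\tau=0$.

Assume that $\tau\geq1$, and let $X_1,\ldots,X_m$ be distinct orbits of rigid points. Each of them is a finite union of $\Lambda$-orbits. For $p\in X_i$ consider the open Voronoi cell
$$W_p=\{x\in V\mid |x-p|<|x-p'| \text{ for all } p'\in X_i\setminus\{p\}\},$$
and set $U_i=\{\frac12(p+x)\mid p\in X_i,\ x\in W_p\}$. The cells $W_p$ with $p\in X_i$ are convex and disjoint, and they cover $V$ up to a null set. Hence $\vol(U_i/\Lambda)=2^{-\tau}\vol(V/\Lambda)$, and it suffices to show that $U_1,\ldots,U_m$ are pairwise disjoint.

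Let $y=\frac12(p+x)$ with $p\in X_i$ and $x\in W_p$, and let $q\in X_j$ with $j\neq i$. We take $q$ as the origin. For $\sigma$ in the finite stabilizer $\Delta_q$ we have $|\sigma p|=|p|$, and thus $\langle x,\sigma p\rangle\leq\langle x,p\rangle$, with strict inequality when $\sigma p\neq p$. Since $q$ is rigid, some $\sigma\in\Delta_q$ moves $p$, and $\sum_{\sigma\in\Delta_q}\sigma p=0$. Summing over $\Delta_q$ gives $\langle x,p\rangle>0$, that is, $|y-p|<|y-q|$. So every point of $U_i$ is strictly closer to $X_i$ than to $X_j$. By symmetry, $U_i\cap U_j=\emptyset$.
\end{proof}

\section{Galois symmetries in semistable families of curves}\label{curves}

In this section, $M$ is an arbitrary field, $F/M$ is a finitely generated extension of transcendence degree one, and $F'/F$ is a finite normal extension. We work inside an algebraic closure of $F$. We denote by $L$ the algebraic closure of $M$ and set $\ovl F=F'L$. The extension $\ovl F/F$ is normal.

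A \textit{semistable curve} $C\to B$ is a proper flat morphism of finite presentation whose geometric fibers are curves with at most ordinary double points. We use the following result \cite[Theorem 1.5, Corollary 1.3]{Tem10}. Let $C_1\to B_1$ be a proper flat family of curves with smooth generic fiber over an integral noetherian scheme. After base change along a suitable alteration of $B_1$, it has a \textit{stable modification}, that is, a morphism from a semistable curve which is an isomorphism on the generic fiber and which contracts no smooth rational component of a geometric fiber that contains at most two singular points of this fiber. Over a normal base, the stable modification is unique up to a unique isomorphism.

We work with models that are proper over $\zz$, so that every valuation has a center on them. This is what will make our bounds independent of the valuation.

\begin{prop}\label{model}
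Let $S\subseteq F'$ be a finite set. There exist a finite normal extension $M'/M$, an integral scheme $B$ that is proper over $\zz$, and a semistable curve $C\to B$ with smooth and geometrically connected generic fiber, with the following properties, where $F''=F'M'$ and $G=\Aut(F''/F)$:
\begin{enumerate}
\item[$(i)$] The function fields of $B$ and $C$ are $G$-stable subfields $M_0\subseteq M'$ and $F_0\subseteq F''$, and $F''=F_0M'$.
\item[$(ii)$] The action of $G$ on $M_0$ and $F_0$ is induced by an action on $B$ and $C$.
\item[$(iii)$] Every element of $S$ lies in $F_0$ and defines a morphism $C\to\pp^1_\zz$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be the smooth projective curve over $L$ with function field $\ovl F$. We enlarge $S$ to a finite subset of $\ovl F$ that is stable under $\Aut(\ovl F/F)$ and defines a closed immersion $Y\hookrightarrow(\pp^1_L)^S$. The image is defined over a finitely generated subfield $M_1\subseteq L$. Choose an integral scheme $B_1$, proper over $\zz$, with function field $M_1$, and let $C_1$ be the closure of the curve in $(\pp^1)^S\times B_1$. After replacing $B_1$ by the graph of the induced rational map to the Hilbert scheme, we may assume that $C_1\to B_1$ is flat. Let $B_2\to B_1$ be an alteration over which $C_1$ has a stable modification $C_2$, and embed the function field $M_2$ of $B_2$ into $L$ over $M_1$.

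Choose a finite normal extension $M'/M$ that contains $M_2$ and satisfies $F'M'=M'(S)$. The group $G$ preserves $M'$ and $S$. Let $M_0\subseteq M'$ be the compositum of the $G$-conjugates of $M_2$, and set $F_0=M_0(S)$. Let $B$ be the normalization of the closure of the image of $\Spec(M_0)$ in the product of the $G$-conjugates of the model $B_2$. Then $B$ is proper over $\zz$, it dominates $B_2$, and $G$ acts on it.

By flatness, $C_1\times_{B_1}B$ is the closure of its generic point $\Spec(F_0)$ in $(\pp^1)^S\times B$. It is therefore stable under the action of $G$ that is given by the action on $B$ and the permutation of the factors. Its stable modification is $C=C_2\times_{B_2}B$. Since $B$ is normal, the action of $G$ lifts to $C$ by uniqueness. Properties $(i)$--$(iii)$ hold by construction.
\end{proof}

Let $C\to B$ be as in Proposition \ref{model}. Let $\mc J\subseteq\mc O_C$ be the first Fitting ideal of $\Omega^1_{C/B}$, which defines the locus of the nodes. It is $G$-stable, and its formation commutes with base change and with \'etale localization. We fix a finite affine open cover of $C$. For each member of the cover, we fix finitely many generators of its coordinate ring as a $\zz$-algebra, and finitely many nonzero generators $f_1,\ldots,f_r$ of $\mc J$. We denote by $$T(C)\subseteq F_0$$ the finite set that consists of all these algebra generators and of all the quotients $f_i/f_j$.

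\begin{lem}\label{closedcenter}
Let $w$ be a valuation on $\ovl F$ such that $\kappa_w$ is transcendental over the residue field $\ell$ of $w|_L$. Let $D$ be the stabilizer of $\mc O_w$ in $\Aut(\ovl F/F)$. Assume that the residues of all elements of $T(C)\cap\mc O_w$ lie in $\ell$. Then $\kappa_w=\ell(t)$ for some $t$ such that $\ell[t]$ is $D$-stable.
\end{lem}
\begin{proof}
Let $\mc O=\mc O_w\cap L$, with maximal ideal $\mf m$. Since $L$ is algebraically closed, $\mc O$ is henselian and $\ell$ is algebraically closed. By the dimension inequality \cite[Theorem 3.4.3]{EP05}, the valuations $w$ and $w|_L$ have the same value group. The group $D$ acts trivially on it, because $\ovl F/F$ is algebraic. The action of $D$ extends to the henselization $\ovl F{}^h$, whose valuation ring we denote by $\mc O_w^h$.

For $u\in\ovl F{}^h\setminus L$ with $w(u)>0$, let $\mc H(u)\subseteq\mc O_w^h$ be the image of the henselization of $\mc O[U]_{(\mf m,U)}$ under $U\mapsto u$. This ring lies in the henselization $L(u)^h\subseteq\ovl F{}^h$, and the residues of its elements lie in $\ell$. We first show:

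\smallskip
\noindent $(\ast)$ \textit{The statement holds if there is such a $u$ with $\ovl F\subseteq L(u)^h$ and $\sigma u\in\mc H(u)$ for all $\sigma\in D$.}
\smallskip

Indeed, $\kappa_w$ is then the residue field of $L(u)$. Factoring a rational function with transcendental residue into linear factors, we find $\alpha\in L$ and $\beta\in L^\times$ such that $s=(u-\alpha)/\beta$ is a unit whose residue $t$ is transcendental over $\ell$. Thus $w|_{L(u)}$ is the Gauss extension with respect to $s$, and $\kappa_w=\ell(t)$. Since $\min\{w(\alpha),w(\beta)\}=w(u)>0$, we have $\alpha\in\mf m$. As $\mc O$ is henselian, it follows that $\mc H(u)=\mc O+(u-\alpha)\mc H(u)$. For $\sigma\in D$ we may therefore write $\sigma u=\gamma+(u-\alpha)h$ with $\gamma\in\mc O$ and $h\in\mc H(u)$. Then
$$\sigma s=\frac{\gamma-\sigma\alpha}{\sigma\beta}+\frac{\beta}{\sigma\beta}\,h\,s .$$
The left hand side and the last term lie in $\mc O_w^h$, so the first term on the right lies in $\mc O$. Hence $\sigma t\in\ell+\ell t$, which proves $(\ast)$.

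\smallskip

Since $B$ is proper, there is a unique morphism $\Spec(\mc O)\to B$ that induces $M_0\subseteq L$. The scheme $C_{\mc O}=C\times_B\Spec(\mc O)$ is integral with function field $\ovl F$. The group $D$ acts on it and fixes the center $z$ of $w$. By the assumption on the algebra generators in $T(C)$, the residue field of $z$ is $\ell$, so $z$ is a closed point of the special fiber. Let $R\subseteq\mc O_w^h$ be the image of the henselization of the local ring at $z$. It is $D$-stable, and its field of fractions contains $\ovl F$.

If $z$ is a smooth point of the special fiber, then $R=\mc H(u)$ for some $u$, and $(\ast)$ applies.

Suppose that $z$ is a node. Then the henselization of the local ring at $z$ is that of $\mc O[U,U']/(UU'-a)$ at $(\mf m,U,U')$ for some $a\in\mf m$, and $a\neq0$ because the generic fiber is smooth. Let $u,u'\in R$ be the images of $U,U'$, labelled so that $w(u)\leq w(u')$. Since $u'=a/u$, we have $R\subseteq L(u)^h$, and thus $\ovl F\subseteq L(u)^h$. The ideal $\mc JR=uR+u'R$ is $D$-stable. Choose $b\in L$ with $w(b)=w(u)$, and set
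$$x=u/b,\qquad y=u'/b,\qquad R'=R[x,y]=R[b^{-1}\mc JR]\subseteq\mc O_w^h .$$
The ring $R'$ is $D$-stable, since $\sigma b/b\in\mc O^\times$ for all $\sigma\in D$. Note that $x$ is a unit and $xy=a/b^2\in\mc O$. We distinguish two cases according to the residue $\ovl x$.

If $\ovl x\in\ell$, choose $c\in\mc O^\times$ with residue $\ovl x$ and set $u_1=x-c$. Then $x=c+u_1$ is a unit of $\mc H(u_1)$, so $y\in\mc H(u_1)$. The formulas $u=b(c+u_1)$ and $u'=(a/b)(c+u_1)^{-1}$, in which $b$ and $a/b$ lie in $\mf m$, together with the universal property of the henselization, show that $R\subseteq\mc H(u_1)$. Hence $\sigma u_1\in R'\subseteq\mc H(u_1)$ for all $\sigma\in D$, and $(\ast)$ applies to $u_1$.

If $\ovl x\notin\ell$, then $w|_{L(u)}$ is the Gauss extension with respect to $x$, and $\kappa_w=\ell(\ovl x)$. Let $f_1,\ldots,f_r$ be the chosen generators of $\mc J$ on a member of the cover that contains the image of $z$, with $f_1$ of least value. Then $w(f_1)=w(u)$. The elements $u/f_1$ and $u'/f_1$ are $R$-linear combinations of the $f_i/f_1\in T(C)\cap\mc O_w$, so their residues lie in $\ell$. Hence $\ovl y/\ovl x\in\ell$. Since also $\ovl x\,\ovl y\in\ell$ and $\ovl x$ is transcendental, this forces $\ovl y=0$. So the image of $R'$ in $\kappa_w$ is $\ell[\ovl x]$, and this ring is $D$-stable.
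\end{proof}

\section{A uniform bound in arbitrary characteristic}

We begin with some standard facts, for which we refer to \cite[Sections 3.2, 3.4 and 5.2]{EP05}. We use the notation $\Omega_v(F)$ for any extension $F/K$ of finite transcendence degree. Let $w\in\Omega_v(F)$. By the dimension inequality, the value group of $w$ is torsion over that of $v$, and for every intermediate field $M$ we have $w|_M\in\Omega_v(M)$ and $w\in\Omega_{w|_M}(F)$. If $F/K$ is finitely generated, then so is $\kappa_w/\kappa_v$.

Let $F'/F$ be a normal algebraic extension and $w$ a valuation on $F'$. The \textit{decomposition group} $D_w$ is the stabilizer of $\mc O_w$ in $\Aut(F'/F)$. The residue field extension is normal, and $D_w$ surjects onto its automorphism group. Hence $D_w$ acts on $\kappa_w^{\perf}$ with finite orbits and with fixed field $\kappa_{w|_F}^{\perf}$. By the conjugation theorem, $D_w$ also surjects onto the decomposition group of the restriction of $w$ to any normal subextension of $F'/F$.

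Now let $F/K$ be finitely generated, let $F'/F$ be normal and algebraic, and let $S\subseteq F'$ be finite. We call $w\in\Omega_v(F')$ \textit{good for $(F'/F,S)$} if $\kappa_w^{\perf}$ has a $D_w$-ruling over the set that consists of $\kappa_v$ and of the residues of the elements of $S\cap\mc O_w$. The set $S$ is needed for the induction. It allows us to require that a given family of curves is constant along the ruling.

\begin{lem}\label{gooddescent}
Let $F\subseteq F'\subseteq F''$ be normal algebraic extensions of $F$, and let $S\subseteq F'$ be finite. If $w\in\Omega_v(F'')$ is good for $(F''/F,S)$, then $w|_{F'}$ is good for $(F'/F,S)$.
\end{lem}
\begin{proof}
Apply Corollary \ref{descent} to $D=D_w$ and $H=D_w\cap\Aut(F''/F')$.
\end{proof}

\begin{prop}\label{induction}
Let $F/K$ be finitely generated, let $F'/F$ be finite and normal, and let $S\subseteq F'$ be finite. There exists $N\in\nat$ such that, for every valuation $v$ on $K$, at most $N$ elements of $\Omega_v(F')$ are not good for $(F'/F,S)$.
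\end{prop}
\begin{proof}
We use induction on $d=\trdeg(F/K)$. For $d=0$ we may take $N=[F':K]$. Let $d\geq1$, and choose an intermediate field $M$ of $F/K$ with $\trdeg(M/K)=d-1$. Let $L$ and $\ovl F=F'L$ be as in Section \ref{curves}.

We apply Proposition \ref{model} twice. Applied to $F'$ and $S$, it yields an extension $F''$ and a curve $C\to B$. Applied to $F''$ and $$S'=S\cup T(C),$$ it yields a finite normal extension $M^\sharp/M$, the field $F^\sharp=F''M^\sharp\subseteq\ovl F$, and a curve $C^\sharp\to B^\sharp$. Let $c\in\nat$ be a bound for the number of irreducible components of the geometric fibers of $C^\sharp\to B^\sharp$. Let $S_0\subseteq M^\sharp$ be a finite set that contains generators for the coordinate rings of the members of a finite affine open cover of $B^\sharp$. The induction hypothesis, applied to $M/K$, $M^\sharp/M$ and $S_0$, yields a number $N_0$. None of these choices involves a valuation. We show that $N=cN_0$ has the required property.

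Let $v$ be a valuation on $K$. Consider an element of $\Omega_v(F')$ that is not good for $(F'/F,S)$, and extend it to a valuation $w$ on $\ovl F$. Let $w^\sharp$ and $w_0$ be the restrictions of $w$ to $F^\sharp$ and to $M^\sharp$, and let $\ell$ be the residue field of $w|_L$, which is an algebraic closure of $\kappa_{w_0}$. By Lemma \ref{gooddescent}, $w$ is not good for $(\ovl F/F,S)$, and $w^\sharp$ is not good for $(F^\sharp/F,S)$.

If the residues of all elements of $S'\cap\mc O_w$ were in $\ell$, then the ring $\ell[t]$ from Lemma \ref{closedcenter} would show that $w$ is good. So some element of $S'\cap\mc O_w$ has a residue that is transcendental over $\kappa_{w_0}$. Let $\zeta$ be the center of $w$ on $C^\sharp$. As the elements of $S'$ define morphisms $C^\sharp\to\pp^1_\zz$, the set $S'\cap\mc O_w$ is contained in the local ring at $\zeta$. Therefore $\kappa(\zeta)$ contains the residues of all elements of $S'\cap\mc O_w$.

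It follows that the center of $w^\sharp$ on $C^\sharp\times_{B^\sharp}\Spec(\mc O_{w_0})$ is a generic point of the special fiber. The curve is smooth over $\mc O_{w_0}$ at this point. So its local ring there is a localization of an \'etale algebra over the ring of a Gauss valuation, and hence is a valuation ring of $F^\sharp$. Since it is dominated by $\mc O_{w^\sharp}$, it is equal to $\mc O_{w^\sharp}$. Thus, for given $w_0$, there are at most $c$ possibilities for $w^\sharp$, and
\begin{equation}\label{compositum}
\kappa_{w^\sharp}=\kappa_{w_0}\cdot\kappa(\zeta).
\end{equation}

It remains to show that $w_0\in\Omega_v(M^\sharp)$ is not good for $(M^\sharp/M,S_0)$. Suppose that it is, and let $E[t]$ be a corresponding ruling of $\kappa_{w_0}^{\perf}$. Let $b\in B^\sharp$ be the image of $\zeta$, which is the center of $w_0$. By the choice of $S_0$ we have $\kappa(b)\subseteq E$. Since $\trdeg(\kappa(\zeta)/\kappa(b))\leq1$, the field
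$$E'=(E\cdot\kappa(\zeta))^{\perf}$$
has transcendence degree at most one over $E$. By \eqref{compositum} we have $\kappa_{w^\sharp}^{\perf}=E'(t)^{\perf}$. This field has transcendence degree two over $E$, so $t$ is transcendental over $E'$. The group $D_{w^\sharp}$ acts on $M^\sharp$ through $D_{w_0}$, so it preserves $E[t]$. It also acts on $C^\sharp$ and fixes $\zeta$, so it preserves $\kappa(\zeta)$. Hence $E'[t]$ is a $D_{w^\sharp}$-ruling. Finally, $E'$ contains $\kappa_v$ and the residues of the elements of $S\cap\mc O_w$. So $w^\sharp$ is good for $(F^\sharp/F,S)$, which is a contradiction.
\end{proof}

We can now prove the first of our two main theorems.

\begin{thm}\label{uniform}
Let $F/K$ be a finitely generated field extension. There exists $N\in\nat$ such that $|\Omega_v^{\ast\ast}(F)|\leq N$ for every valuation $v$ on $K$. In particular, $|\Omega_v^{\ast}(F)|\leq N$ whenever $\car(\kappa_v)=0$.
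\end{thm}
\begin{proof}
Apply Proposition \ref{induction} with $F'=F$ and $S=\emptyset$. If $w$ is good, then $\kappa_w^{\perf}=E(t)^{\perf}$ for a perfect field $E\supseteq\kappa_v$ and $t$ transcendental over $E$. In characteristic zero, this says that $\kappa_w/\kappa_v$ is ruled. In characteristic $p>0$, the finitely generated extension $\kappa_w$ of $\kappa_v$ lies in $E_1(t^{1/p^e})$ for some $e\in\nat$ and some finitely generated subextension $E_1$ of $E/\kappa_v$. This is a finite purely inseparable extension of $\kappa_w$ that is ruled over $\kappa_v$.
\end{proof}

Let $X$ be an integral scheme of finite type over a field $k$. A valuation on $k(X)$ is called \textit{divisorial} if it is trivial on $k$ and its residue field has transcendence degree $\dim(X)-1$ over $k$. The following would be immediate from a resolution of the singularities of $X$.

\begin{cor}\label{exceptional}
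Among the divisorial valuations on $k(X)$ that have a center of codimension at least two on $X$, all but finitely many have a residue field that is perfectly ruled over $k$.
\end{cor}
\begin{proof}
We may assume that $X$ is affine. Let $f\neq0$ be a regular function that vanishes on the singular locus, and let $w$ be a valuation as in the statement. If its center is a regular point, then $\kappa_w/k$ is ruled by \cite[Proposition 3]{Abh56}. Otherwise $w(f)>0$. Then $f$ is transcendental over $k$, and $w\in\Omega_v(k(X))$ for the $f$-adic valuation $v$ on $K=k(f)$. As $\kappa_v=k$, Theorem \ref{uniform} gives the claim.
\end{proof}

\section{An optimal bound for semi-abelian varieties}

In this section all fields have characteristic zero, including the residue fields. Recall that a semi-abelian variety is an extension of an abelian variety, called its abelian quotient, by a torus. We will argue by induction on the rank of the valuation, and for this we need a class of function fields that also contains the exceptional residue fields.

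Let $g\in\nat$. We say that $F/K$ is \textit{of type $g$} if $K$ is relatively algebraically closed in $F$ and
$$F\simeq_K K'(A)^G,$$
where $K'/K$ is a finite extension, $A$ is a semi-abelian variety over $K'$ whose abelian quotient has dimension at most $g$, and $G$ is a finite group of automorphisms of the $K$-scheme $A$.

In this situation $G$ acts on $K'$ with fixed field $K$. For any finite Galois extension $K''/K$ that contains $K'$, we may replace $(K',A,G)$ by
$$\big(K'',\ A_{K''},\ G\times_{\Gal(K'/K)}\Gal(K''/K)\big).$$
We refer to this as \textit{enlarging $K'$}. For any field extension $K_1/K$, the field of fractions of $F\otimes_KK_1$ is of type $g$ over $K_1$. To see this, take a compositum $K'K_1$ and the preimage of $\Gal(K'K_1/K_1)$ in $G$.

\begin{ex}\label{types}
Let $X$ be a torsor under a semi-abelian variety over $K$ with abelian quotient of dimension $g$. Then $K(X)/K$ is of type $g$, as we see by taking a finite Galois extension $K'/K$ with $X(K')\neq\emptyset$. The same holds for the quotient of $X$ by a finite group of automorphisms. The function field of a Severi--Brauer variety is of type $0$, since a maximal torus of the automorphism group of the variety has a dense open orbit that is a torsor under this torus.
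\end{ex}

We use analytic spaces in the sense of \cite{Ber90}. For a point $x$, we denote by $\mc H(x)$ its completed residue field and by $\kappa_x$ the residue field of the valued field $\mc H(x)$. The next lemma is an equivariant form of Abhyankar's theorem for valuations that need not be discrete. We deduce it from Ohm's theorem by linearizing the action.

\begin{lem}\label{smoothcenter}
Let $K'$ be a field that is complete for a valuation of rank one, with valuation ring $\mc O'$ and residue field $k'$. Let $\mf X$ be a smooth formal $\mc O'$-scheme with irreducible special fiber $X$ of dimension $d$. Let a finite group $D$ act compatibly on $\mc O'$ and $\mf X$. Let $x$ be a point of the generic fiber that is fixed by $D$ and satisfies $\trdeg(\kappa_x/k')=d$. If $x$ does not specialize to the generic point of $X$, then $\kappa_x^D$ is ruled over $k'^D$.
\end{lem}
\begin{proof}
We first note that if $D$ acts on a henselian local $\qq$-algebra $R$, then every $D$-stable subfield of $R$ lies in a $D$-stable coefficient field. Indeed, let $E$ be a maximal $D$-stable subfield. Invariant elements of the residue field lift to $R^D$ by averaging, so by maximality the residue field is algebraic over $E$. By Hensel's lemma, the roots in $R$ of separable polynomials over $E$ then form a coefficient field. It is $D$-stable, and hence equal to $E$.

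Let $z\in X$ be the specialization of $x$, and let $R$ be the henselization of $\mc O_{\mf X,z}$. There is a natural $D$-equivariant local homomorphism $\varphi$ from $R$ to the valuation ring of $\mc H(x)$. We choose $D$-stable coefficient fields $k'\subseteq\mc O'$ and $k_z\subseteq R$ with $k'\subseteq k_z$. The maximal ideal of $R$ surjects onto $\mf m_{X,z}/\mf m_{X,z}^2$. By averaging, this map has a $D$-equivariant $k_z$-linear section. Let $t_1,\ldots,t_m$ be a $k_z$-basis of the image of the section. Then $m=\dim\mc O_{X,z}\geq1$. Let $y_1,\ldots,y_{d-m}$ be a transcendence basis of $k_z/k'$. We use the same letters for the images of these elements under $\varphi$, and we consider the $D$-stable subfields
$$M=K'\cdot\varphi(k_z)\qquad\text{and}\qquad P=M(t_1,\ldots,t_m)$$
of $\mc H(x)$. Note that $M$ is algebraic over $K'(y_1,\ldots,y_{d-m})$.

We claim that the closure $\widehat P$ of $P$ is all of $\mc H(x)$. The $y_i$ and $t_j$ are defined on a formal \'etale neighborhood $\mf U$ of $z$ with the same residue field. Their differentials form a basis of $\Omega^1_{X/k'}$ at $z$, so after shrinking $\mf U$ they define an \'etale morphism from $\mf U$ to formal affine $d$-space. Now $\varphi$ gives a point of $\mf U$ with values in the valuation ring of $\mc H(x)$. Its image in affine space has coordinates in $\widehat P$, and its reduction is rational over the residue field of $\widehat P$, because $\varphi(k_z)\subseteq P$. By Hensel's lemma, the point is defined over the valuation ring of $\widehat P$. This proves the claim.

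In particular, $P$ has residue field $\kappa_x$. Hence $\trdeg(P/K')\geq d$, so that $\trdeg(P/K')=d$ and $t_1,\ldots,t_m$ are algebraically independent over $M$. Set $E=M(t_2/t_1,\ldots,t_m/t_1)$. Since $D$ preserves $Mt_1+\ldots+Mt_m$, it preserves $E$ and $Et_1$. By Lemma \ref{miyata} we have $P^D=E^D(f)$ for some $f$ transcendental over $E^D$. By averaging, the residue field of $P^D$ is $\kappa_x^D$. It is transcendental over the residue field of $E^D$, since $\trdeg(E^D/K'^D)=d-1$. By Ohm's theorem it is ruled over this residue field, and thus over $k'^D$.
\end{proof}

We recall the uniformization theorem of Raynaud and Bosch--L\"utkebohmert, see \cite{BL91} and \cite[Section 6.5]{Ber90}. Let $A$ be a semi-abelian variety with abelian quotient of dimension $h$ over a field $K'$ that is complete for a nontrivial real valuation. After a finite extension of $K'$, there are integers $n\geq\tau\geq0$ and the following data.
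\begin{enumerate}
\item[(U1)] An extension $\wt A$ of an abelian variety of dimension $h-\tau$ with good reduction by $\Gm^n$, a subgroup $\Lambda\subseteq\wt A(K')$, and an isomorphism of analytic groups $\wt A^{\an}/\Lambda\simeq A^{\an}$.
\item[(U2)] A continuous map $\trop:\wt A^{\an}\to\rr^n$ which is additive on points, restricts to the coordinatewise valuation on $\Gm^n$, and maps $\Lambda$ isomorphically onto a discrete subgroup of rank $\tau$. The coordinates of $\trop(x)$ lie in the value group of $\mc H(x)$.
\item[(U3)] A smooth formal group scheme $\mf A$ over the valuation ring of $K'$ with generic fiber $\trop^{-1}(0)$, whose special fiber $\ovl A$ is an extension of an abelian variety of dimension $h-\tau$ by $\Gm^n$.
\end{enumerate}
These data are compatible with base change and with isomorphisms of semi-abelian varieties. An isomorphism acts on $\rr^n$ and on the cocharacters of the torus of $\ovl A$ by the same element of $\mathsf{GL}_n(\zz)$.

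The references treat abelian varieties, and the semi-abelian case follows in the usual way, compare \cite[Section 1]{BX96}. Namely, after a finite extension, $A$ is given by finitely many translation invariant line bundles on its abelian quotient $A_1$. By \cite[Section 6]{BL91}, their pull-backs to $\wt A_1^{\an}$ come from translation invariant line bundles on the abelian quotient of $\wt A_1$. Hence $A^{\an}\times_{A_1^{\an}}\wt A_1^{\an}$ is an extension of this abelian variety with good reduction by a split torus, and this extension is $\wt A^{\an}$.

For $w\in\Omega_v(F)$, we denote by $\ell_w$ the relative algebraic closure of $\kappa_v$ in $\kappa_w$.

\begin{prop}\label{rankone}
Let $F/K$ be of type $g$, and let $v$ be a valuation of rank one on $K$ with $\car(\kappa_v)=0$. There is an integer $0\leq\tau\leq g$ such that $|\Omega^\ast_v(F)|\leq2^\tau$ and such that $\kappa_w/\ell_w$ is of type $g-\tau$ for every $w\in\Omega_v^\ast(F)$.
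\end{prop}
\begin{proof}
Let $d=\trdeg(F/K)$, and let $\widehat K$ be the completion of $K$. For $w\in\Omega_v(F)$, the compositum of $F$ and $\widehat K$ inside the completion of $(F,w)$ has residue field $\kappa_w$. It therefore has transcendence degree $d$ over $\widehat K$, and so it is the field of fractions of $F\otimes_K\widehat K$. Thus every $w\in\Omega_v(F)$ extends to this field without changing the residue field, and we may assume that $K$ is complete.

Write $F=K'(A)^G$, with $K'$ large enough for (U1)--(U3) to hold. A morphism between semi-abelian varieties is a homomorphism followed by a translation \cite[Theorem 2]{Iit76}. So every element of $G$ is a semilinear group automorphism followed by a translation, and it acts isometrically on $K'$. Hence it lifts to a map of the same form on $\wt A^{\an}$. The group $\Delta$ of all these lifts is an extension of $G$ by $\Lambda$. It acts on $\rr^n$ by affine maps with linear parts in $\mathsf{GL}_n(\zz)$, in such a way that $\trop$ is equivariant. Enlarging $K'$ changes neither $\tau$ nor the image of $\Delta$ in the affine group of $\rr^n$.

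Let $w\in\Omega_v^\ast(F)$. An extension of $w$ to $K'(A)$ is a point of $A^{\an}$, and we lift it to a point $x\in\wt A^{\an}$. The orbit $\Delta x$ and the valuation $w$ determine each other. Since $\Lambda$ acts freely, the stabilizer $D$ of $x$ in $\Delta$ is identified with the decomposition group in $G$, so that $\kappa_w=\kappa_x^D$. The coordinates of $$\xi=\trop(x)$$ lie in the divisible hull of the value group of $v$. After enlarging $K'$ and replacing $x$ by a point above it, we may therefore assume that $\xi=\trop(a)$ for some $a\in\Gm^n(K')$. Let $k'$ be the residue field of $K'$. Translation by $a$ identifies $\trop^{-1}(\xi)$ with the generic fiber of $\mf A$. Under this identification, the finite stabilizer $\Delta_\xi$ acts by semilinear group automorphisms followed by translations by integral points of $\mf A$. So $\Delta_\xi$ acts on $\mf A$.

As $\kappa_w/\kappa_v$ is not ruled, Lemma \ref{smoothcenter} shows that $x$ specializes to the generic point of $\ovl A$. By \cite[Proposition 2.4.4]{Ber90} there is only one such point, and $\kappa_x=k'(\ovl A)$. This has three consequences. The orbit $\Delta\xi$ determines $w$. We have $D=\Delta_\xi$. Finally, $\kappa_w=k'(\ovl A)^D$ is of type $g-\tau$ over $\ell_w=k'^D$.

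We claim that $\xi$ is rigid. Otherwise the linear parts of the elements of $D$ fix a nonzero vector of $\rr^n$, and hence a primitive vector of $\zz^n$. This vector defines a closed subgroup $\Gm\subseteq\ovl A$ whose translation action commutes with the semilinear action of $D$. The $\Gm$-torsor $\ovl A\to\ovl A/\Gm$ is generically trivial. So $k'(\ovl A)=E(t)$, where $E$ is the field of $\Gm$-invariant functions and $Et$ is the set of functions of weight one. Both $E$ and $Et$ are $D$-stable. By Lemma \ref{miyata}, $\kappa_w=E(t)^D$ is ruled over $\kappa_v$, a contradiction.

Thus $w\mapsto\Delta\xi$ is an injection from $\Omega_v^\ast(F)$ to the set of orbits of rigid points, and Proposition \ref{rigid} yields $|\Omega_v^\ast(F)|\leq2^\tau$.
\end{proof}

We now come to our second main theorem.

\begin{thm}\label{sharp}
Let $F/K$ be of type $g$, and let $v$ be any valuation on $K$ with $\car(\kappa_v)=0$. Then
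$$|\Omega_v^\ast(F)|\,\leq\,2^g.$$
\end{thm}
\begin{proof}
Assume first that $v$ is henselian and of finite rank. We use induction on the rank. If $v$ is trivial, then $\Omega_v(F)$ consists of the trivial valuation. Otherwise, let $v_1$ be the coarsening of $v$ of rank one, and let $\ovl v$ be the valuation induced by $v$ on $\kappa_{v_1}$. It has smaller rank, and it is henselian by \cite[Corollary 4.1.4]{EP05}.

Let $w\in\Omega_v^\ast(F)$. Its value group is torsion over that of $v$, so $w$ has a unique coarsening $w_1$ that extends $v_1$. Let $\ovl w$ be the valuation induced by $w$ on $\kappa_{w_1}$. Its residue field is $\kappa_w$, and the pair $(w_1,\ovl w)$ determines $w$. By the dimension inequality, $w_1\in\Omega_{v_1}(F)$ and $\ovl w\in\Omega_{\ovl v}(\kappa_{w_1})$. If $\kappa_{w_1}/\kappa_{v_1}$ were ruled, then Ohm's theorem applied to $\ovl w$ would show that $\kappa_w/\kappa_v$ is ruled. Hence $w_1\in\Omega^\ast_{v_1}(F)$.

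With $\tau$ as in Proposition \ref{rankone}, there are at most $2^\tau$ possibilities for $w_1$, and $\kappa_{w_1}/\ell_{w_1}$ is of type $g-\tau$. The valuation $\ovl v$ has a unique extension $v'$ to $\ell_{w_1}$, which is henselian and of the same rank, and $\ovl w\in\Omega^\ast_{v'}(\kappa_{w_1})$. By the induction hypothesis, there are at most $2^{g-\tau}$ possibilities for $\ovl w$ when $w_1$ is given. So $|\Omega_v^\ast(F)|\leq2^\tau2^{g-\tau}=2^g$.

Next, let $v$ be any valuation of finite rank, with henselization $K^h$. Then $F\otimes_KK^h$ is a field of type $g$ over $K^h$. For every $w\in\Omega_v(F)$ it embeds into the henselization of $(F,w)$, so $w$ extends to it with the same residue field. The bound thus follows from the henselian case.

Finally, let $v$ be arbitrary, let $d=\trdeg(F/K)$, and let $w_1,\ldots,w_m\in\Omega_v^\ast(F)$ be distinct. The triple $(K',A,G)$ descends to a finitely generated subfield of $K$. Hence $F$ is the directed union of subfields $F_0$ that are of type $g$ and of transcendence degree $d$ over finitely generated subfields $K_0\subseteq K$. Choose $F_0$ so large that the restrictions $w_i|_{F_0}$ are distinct and that their residue fields $\kappa_i$ satisfy $\kappa_{w_i}=\kappa_i\cdot\kappa_v$. Let $v_0=v|_{K_0}$. Then $\trdeg(\kappa_i/\kappa_{v_0})=d$. Suppose that $\kappa_i=E(t)$ with $\kappa_{v_0}\subseteq E$ and $t$ transcendental over $E$. Then $\kappa_{w_i}=(E\kappa_v)(t)$ and $\trdeg(E\kappa_v/\kappa_v)\leq d-1$, so $\kappa_{w_i}/\kappa_v$ is ruled, which is false. Therefore $w_i|_{F_0}\in\Omega^\ast_{v_0}(F_0)$ for all $i$. Since $v_0$ has finite rank, we obtain $m\leq2^g$.
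\end{proof}

In view of Example \ref{types}, the case $g=0$ gives the following.

\begin{cor}
Let $F$ be the function field of a Severi--Brauer variety, or of a torsor under a torus, over $K$. Then $|\Omega_v^\ast(F)|\leq1$ for every valuation $v$ on $K$ of residue characteristic zero.
\end{cor}

The next example shows that the bound of Theorem \ref{sharp} is optimal, already for torsors under abelian varieties and for discrete valuations.

\begin{ex}\label{optimal}
Let $k=\qq(a_1,b_1,\ldots,a_g,b_g)$ be a rational function field, and let $v$ be the $\pi$-adic valuation on $K=k(\!(\pi)\!)$. Let $F$ be the function field of the product of the smooth projective curves of genus one given by
$$Y_i^2=b_i(X_i^2-a_i)(X_i^2-a_i\pi^2),\qquad 1\leq i\leq g.$$
This product is a torsor under an abelian variety of dimension $g$. We show that $|\Omega^\ast_v(F)|=2^g$.

For $I\subseteq\{1,\ldots,g\}$, set $Z_i=X_i/\pi$ if $i\in I$, and $Z_i=X_i$ otherwise. Let $w_I$ be an extension to $F$ of the Gauss extension of $v$ with respect to $Z_1,\ldots,Z_g$. These $2^g$ valuations are distinct, since $w_I(X_i)>0$ if and only if $i\in I$. For $i\notin I$, the residue of $(Y_i/X_i)^2$ is $b_i(\ovl Z_i^2-a_i)$. For $i\in I$, the residue of $(Y_i/\pi)^2$ is $-a_ib_i(\ovl Z_i^2-a_i)$. These $g$ elements are independent modulo squares in $k(\ovl Z_1,\ldots,\ovl Z_g)$, so by the fundamental inequality their square roots generate $\kappa_{w_I}$ over this field. The quaternion algebras $(a_i,b_i)_k$ and $(a_i,-a_ib_i)_k$ are isomorphic. Hence, for every $I$, we have $\kappa_{w_I}\simeq k(Q)$, where $Q$ is the product of the conics associated with $(a_1,b_1)_k,\ldots,(a_g,b_g)_k$.

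The classes of these algebras are linearly independent over $\zz/2\zz$ in the Brauer group of $k$. By \cite[Theorem 2.1]{KM08}, the variety $Q$ therefore has canonical dimension $g$, that is, every rational map $Q\dashrightarrow Q$ is dominant. If $k(Q)=E(t)$ with $k\subseteq E$ and $t$ transcendental over $E$, then specializing $t$ would give a point of $Q$ over the subfield $E$ of $k(Q)$, and so a rational map $Q\dashrightarrow Q$ with image of dimension at most $g-1$. Hence $k(Q)/k$ is not ruled, and $w_I\in\Omega_v^\ast(F)$ for every $I$.
\end{ex}

We close with the part of the problem that our method does not reach. In positive residue characteristic, a decomposition group determines the residue field below only up to a purely inseparable extension, and this is why Theorem \ref{uniform} bounds $\Omega_v^{\ast\ast}(F)$ rather than $\Omega_v^\ast(F)$.

\begin{qu}
Let $F/K$ be finitely generated. Is $\Omega_v^\ast(F)$ finite for every valuation $v$ on $K$ of positive residue characteristic? If so, is its cardinality bounded independently of $v$?
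\end{qu}

\begin{thebibliography}{BGVG14}

\bibitem[Abh56]{Abh56} S.~Abhyankar. On the valuations centered in a local domain. \textit{Amer. J. Math.} 78 (1956), 321--348.

\bibitem[BG24]{BG24} K.~J.~Becher, D.~Grimm. Nonsplit conics in the reduction of an arithmetic curve. \textit{Math. Z.} 306 (2024). arXiv:2005.11855.

\bibitem[BGVG14]{BGVG14} K.~J.~Becher, D.~Grimm, J.~Van Geel. Sums of squares in algebraic function fields over a complete discretely valued field. \textit{Pacific J. Math.} 267 (2014), 257--276.

\bibitem[BGu21]{BGu21} K.~J.~Becher, P.~Gupta. A ruled residue theorem for function fields of conics. \textit{J. Pure Appl. Algebra} 225 (2021). arXiv:1910.00479.

\bibitem[BGM24]{BGM24} K.~J.~Becher, P.~Gupta, S.~C.~Mishra. A ruled residue theorem for function fields of elliptic curves. \textit{J. Pure Appl. Algebra} 228 (2024). arXiv:2303.02100.

\bibitem[Ber90]{Ber90} V.~G.~Berkovich. \textit{Spectral theory and analytic geometry over non-Archimedean fields.} Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

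\bibitem[BL91]{BL91} S.~Bosch, W.~L\"utkebohmert. Degenerating abelian varieties. \textit{Topology} 30 (1991), 653--698.

\bibitem[BX96]{BX96} S.~Bosch, X.~Xarles. Component groups of N\'eron models via rigid uniformization. \textit{Math. Ann.} 306 (1996), 459--486.

\bibitem[DG62]{DG62} L.~Danzer, B.~Gr\"unbaum. \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee. \textit{Math. Z.} 79 (1962), 95--99.

\bibitem[dJ97]{dJ97} A.~J.~de Jong. Families of curves and alterations. \textit{Ann. Inst. Fourier} 47 (1997), 599--621.

\bibitem[Dut23]{Dut23} A.~Dutta. A ruled residue theorem for algebraic function fields of curves of prime degree. arXiv:2305.19117 (2023).

\bibitem[EP05]{EP05} A.~J.~Engler, A.~Prestel. \textit{Valued fields.} Springer Monographs in Mathematics, Springer, 2005.

\bibitem[GMF25]{GMF25} D.~Grimm, G.~Manzano-Flores. Arithmetic genus inequalities with an application to sums of squares. arXiv preprint (2025).

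\bibitem[GM25]{GM25} P.~Gupta, S.~C.~Mishra. A ruled residue theorem for function fields of hyperelliptic curves. arXiv:2507.10365 (2025).

\bibitem[Iit76]{Iit76} S.~Iitaka. Logarithmic forms of algebraic varieties. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 23 (1976), 525--544.

\bibitem[KM08]{KM08} N.~A.~Karpenko, A.~S.~Merkurjev. Essential dimension of finite $p$-groups. \textit{Invent. Math.} 172 (2008), 491--508.

\bibitem[Leb15]{Leb15} N.~Lebedeva. Alexandrov spaces with maximal number of extremal points. \textit{Geom. Topol.} 19 (2015), 1493--1521. arXiv:1111.7253.

\bibitem[Miy71]{Miy71} T.~Miyata. Invariants of certain groups I. \textit{Nagoya Math. J.} 41 (1971), 69--73.

\bibitem[Nag67]{Nag67} M.~Nagata. A theorem on valuation rings and its applications. \textit{Nagoya Math. J.} 29 (1967), 85--91.

\bibitem[Ohm83]{Ohm83} J.~Ohm. The ruled residue theorem for simple transcendental extensions of valued fields. \textit{Proc. Amer. Math. Soc.} 89 (1983), 16--18.

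\bibitem[Tem10]{Tem10} M.~Temkin. Stable modification of relative curves. \textit{J. Algebraic Geom.} 19 (2010), 603--677. arXiv:0707.3953.

\end{thebibliography}

\end{document}
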